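\documentclass[reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb,enumitem}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\ep}{\varepsilon}
\newcommand{\mA}{\mathcal A}
\newcommand{\mL}{\mathcal L}
\numberwithin{equation}{section}

\begin{document}
\title[S-shaped bifurcation in the disk]{Exact S-Shaped Bifurcation\\
for the Perturbed Gelfand Problem in the Disk\\ via D-Concavity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The global bifurcation diagram of the Dirichlet problem for
$\Delta u+\lambda\exp(u/(1+\ep u))=0$ in the unit disk is determined for every
$\ep>0$. There is a single value $\ep_0\in(2/9,1/4)$ such that the curve of
positive solutions is exactly S-shaped if $\ep<\ep_0$ and monotone if
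$\ep\ge\ep_0$. In particular, there are never more than three solutions. This
proves a conjecture from combustion theory which had been established in the
disk for small $\ep$. Degenerate turning points are shown to occur only where the
Arrhenius function has a concave derivative, and this {\em d-concavity\/} then
determines their type. The proof needs no computer assistance, and it also
covers the one-dimensional problem.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}
The number of steady temperature profiles of a self-heating body is one of the
classical questions of combustion theory. It has motivated a long series of
works on exact multiplicity, among them \cite{BE}, \cite{BIS}, \cite{Da},
\cite{Du}, \cite{DL}, \cite{HM}, \cite{HW}, \cite{HuW}, \cite{KL}, \cite{KLO},
\cite{Pa} and \cite{Wa}. The standard model is the {\em perturbed Gelfand problem}
\begin{equation}\label{eq:gelfand}
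 \Delta u+\lambda\exp\Big(\frac{u}{1+\ep u}\Big)=0\ \text{ in }B,\qquad
 u>0\ \text{ in }B,\qquad u=0\ \text{ on }\partial B,
\end{equation}
where $B$ is the unit ball of $\mathbb R^n$, $\lambda>0$ is the Frank-Kamenetskii
parameter, and $\ep>0$ is the reciprocal of the activation energy. The cases $n=1$
and $n=2$ correspond to a slab and to a cylinder.

Let us recall what is expected. For fixed $\ep$, the solutions form a curve in the
$(\lambda,\|u\|_\infty)$-plane. The conjecture is that, for $n=1,2$, there is a
value $\ep_0$ such that this curve has exactly two turning points (ignition and
extinction) if $\ep<\ep_0$, and none if $\ep\ge\ep_0$. Numerical computations give
$\ep_0\approx0.2458$ for the slab and $\ep_0\approx0.2421$ for the cylinder: see
\cite{BFG}. The restriction on the dimension is needed, since for $3\le n\le 9$
the curve has many turning points when $\ep$ is small (see \cite{Da}, \cite{Du}).

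For $n=1$, the S-shape was proved for small $\ep$ by Hastings and McLeod
\cite{HM}, and on successively larger ranges in \cite{Wa}, \cite{KL} and
\cite{HuW}. Huang and Wang \cite{HW} completed the proof of the conjecture by means
of a long analysis of the time map. That tool comes from the conservation of
energy, and it is not available in the disk. For $n=2$, the closest result is
due to Du and Lou \cite{DL}, who proved that the curve is exactly S-shaped if
$\ep$ is small enough. Their theorem was extended to other reaction rates in
\cite{Du}, and its proof was simplified in \cite{KLO}. These arguments perturb from
a limit problem with $\ep=0$. To our knowledge, neither the bound of three
solutions for all $\ep$ nor the uniqueness of the transition value has been proved
in the disk. The purpose of this paper is to prove the whole conjecture for $n=2$.

One motivation comes from a different field. Due\~nas, N\'u\~nez and Obaya
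\cite{DNO1,DNO2}, building on work of Pliss \cite{Pl}, classify the bifurcation
diagrams of scalar nonautonomous equations $x'=f(t,x)$ which are {\em d-concave},
meaning that $f_x$ is concave in $x$. We are guided by their idea
that d-concavity, once averaged along solutions, allows at most three ordered
states. Section~6 of \cite{DNO2} also reads a whole family
of one-parametric diagrams from a single function, which gives the position of a
bifurcation point in terms of another parameter. Here a similar role is played by the
{\em turning level\/} $Z$ of Subsection~\ref{subsec:linear}, and the conjecture
amounts to saying that $Z$ is unimodal.

Two obstacles prevent a direct use of d-concavity in \eqref{eq:gelfand}. The
Arrhenius function $e^{-1/x}$ is d-concave only on the interval
$|2x-1|\le1/\sqrt3$. Moreover, diffusion adds to the averaged third derivative a
term of the opposite sign. We remove the first obstacle by proving that, after a
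rescaling, any solution at which the curve has a degenerate turning point takes
all its values in $(2/9,2/3)$. We remove the second one with a spectral gap
estimate, in the spirit of the work of Ruf \cite{Ru} on cubic nonlinearities. Both
steps depend on one monotonicity property of the linearized solution,
Lemma~\ref{lem:weight}. The same arguments work for $n=1$, where they give a short
proof of the theorem of \cite{HW}.

The rest of the paper has four sections. Section~\ref{sec:prelim} reduces
\eqref{eq:gelfand} to an initial value problem and introduces the turning level.
Section~\ref{sec:patterns} contains the classification of the bifurcation
diagrams, which is deduced there from the unimodality of $Z$.
Section~\ref{sec:criteria} proves this unimodality through criteria for the signs
of $Z'$ and $Z''$. Finally, Section~\ref{sec:second} describes the bifurcations
which occur when $\lambda$ is fixed and $\ep$ varies.

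\section{Preliminaries}\label{sec:prelim}
From now on $n\in\{1,2\}$, and $g(u,\ep)=\exp(u/(1+\ep u))$. Solutions are
understood in the classical sense. A solution $u$ of \eqref{eq:gelfand} is called
{\em stable}, {\em singular\/} or {\em unstable\/} according to whether the
principal Dirichlet eigenvalue of $-\Delta-\lambda g_u(u,\ep)$ on $B$ is positive,
zero or negative.

\subsection{Reduction to an initial value problem}\label{subsec:ivp}
Let $f(x)=e^{-1/x}$ for $x>0$ and $f(x)=0$ for $x\le0$. For $\alpha>0$, let
$w(r,\alpha)$ solve
\begin{equation}\label{eq:ivp}
 w_{rr}+\frac{n-1}{r}\,w_r+f(w)=0\,,\qquad w(0)=\alpha\,,\quad w_r(0)=0\,.
\end{equation}
This function is smooth in $(r,\alpha)$, and
\begin{equation}\label{eq:flux}
 -r^{n-1}w_r(r)=\int_0^r f(w(s))\,s^{n-1}\,ds\,.
\end{equation}
Hence $w_r<0$ for $r>0$. Since $n\le2$, \eqref{eq:flux} also shows that $r|w_r|$ is
strictly increasing as long as $w>0$, and therefore $w$ vanishes at a finite
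radius $r_0(\alpha)$. For $0<\ep<\alpha$, we define $R(\alpha,\ep)$ by
$w(R(\alpha,\ep),\alpha)=\ep$.

Every solution of \eqref{eq:gelfand} is radial, by \cite{GNN}. We use the rescaling
of \cite{DL}, which rests on the identity $f(\ep+\ep^2u)=e^{-1/\ep}g(u,\ep)$. It
shows that the solutions $(\lambda,u)$ of \eqref{eq:gelfand} are exactly the pairs
\begin{equation}\label{eq:curve}
 \lambda=\Lambda(\alpha,\ep):=\frac{e^{-1/\ep}}{\ep^2}\,R(\alpha,\ep)^2\,,\qquad
 u(y)=\frac{w\big(R(\alpha,\ep)\,|y|,\alpha\big)-\ep}{\ep^2}\,,
\end{equation}
with $\alpha\in(\ep,\infty)$. Since $\alpha=\ep+\ep^2\|u\|_\infty$, the bifurcation
diagram is the graph of $\Lambda(\cdot,\ep)$, up to an affine change of variable.
The bound $f<1$ gives $\alpha-\ep\le R^2/(2n)$, and so
\begin{equation}\label{eq:limits}
 \lim_{\alpha\downarrow\ep}\Lambda(\alpha,\ep)=0\,,\qquad
 \lim_{\alpha\to\infty}\Lambda(\alpha,\ep)=\infty\,.
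\end{equation}

\subsection{The Arrhenius function and d-concavity}\label{subsec:arrhenius}
For $x>0$,
\begin{equation}\label{eq:derivatives}
 f'(x)=\frac{f(x)}{x^2}\,,\quad f''(x)=\frac{1-2x}{x^4}\,f(x)\,,\quad
 f'''(x)=\frac{3(2x-1)^2-1}{2x^6}\,f(x)\,.
\end{equation}
Thus $f''>0$ on $(0,1/2)$, $f''<0$ on $(1/2,\infty)$, and the maximum of $f'$ is
\[
 b:=f'(1/2)=4e^{-2}.
\]
In addition, $f'''<0$ on $[2/9,2/3]$, so that $f$ is strictly d-concave on this
interval. For $\delta\in\mathbb R$, we define
\begin{equation}\label{eq:K}
 K_\delta(x)=(x-\delta)f'(x)-f(x)=(x-x^2-\delta)\,f'(x)\,.
\end{equation}
We will need two estimates for $F(x)=\int_0^xf(s)\,ds$.

\begin{lemma}\label{lem:numbers}
$F(1/2)<(5/36)\,e^{-2}$, and $2F(x)<x^2f(x)$ for all $x\ge2/3$.
\end{lemma}
\begin{proof}
Let $E(v)=\int_v^\infty s^{-1}e^{-s}\,ds$. Differentiation shows that
$F(x)=xf(x)-E(1/x)$. We use a classical Pad\'e bound for $E$. The polynomials
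\[
 N(v)=v^3+15v^2+58v+50\,,\qquad D(v)=v^4+16v^3+72v^2+96v+24
\]
satisfy $D^2+v(N'D-ND'-ND)=576$. Therefore the function $e^{-v}N/D-E$ has derivative
$576\,e^{-v}/(vD^2)>0$. As it tends to $0$ at $\infty$, we get $e^vE(v)>N(v)/D(v)$
for $v>0$. In particular,
\[
 e^2E(2)>\frac{234}{648}=\frac{13}{36}\,,\qquad
 e^{3/2}E(3/2)>\frac{2786}{6225}>\frac49\,.
\]
Hence $e^2F(1/2)<1/2-13/36=5/36$ and $e^{3/2}F(2/3)<2/3-4/9=2/9$. These are the
first assertion and the case $x=2/3$ of the second one. For $x>2/3$, use that
$(x^2f-2F)'=(2x-1)f>0$.
\end{proof}

\subsection{The linearized equation and the turning level}\label{subsec:linear}
Let $\mL=\Delta+f'(w)$, acting on radial functions, and let $\varphi=w_\alpha$,
$\psi=w_{\alpha\alpha}$ and $\chi=w_{\alpha\alpha\alpha}$. Then $\varphi(0)=1$ and
\begin{equation}\label{eq:variational}
 \mL\varphi=0\,,\qquad \mL\psi=-f''(w)\varphi^2\,,\qquad
 \mL\chi=-f'''(w)\varphi^3-3f''(w)\varphi\psi\,.
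\end{equation}
The zeros of $\varphi$ are simple. Every smooth radial function $v$ satisfies
\begin{equation}\label{eq:green}
 \int_{r_1}^{r_2}\varphi\,(\mL v)\,r^{n-1}dr
 =\Big[r^{n-1}(\varphi v_r-v\varphi_r)\Big]_{r_1}^{r_2}\,,
\end{equation}
and the bracket vanishes at $r=0$. The first part of the next lemma is known in
essence (see \cite{DL}, \cite{KLO}). We include its short proof.

\begin{lemma}\label{lem:zeros}
The function $\varphi(\cdot,\alpha)$ has at most one zero in $(0,r_0(\alpha))$, and
it has one if $\alpha\le1$.
\end{lemma}
\begin{proof}
Suppose that $r_1<r_2<r_0(\alpha)$ are the first two zeros. Let
$\beta=r_1|w_r(r_1)|>0$ and $v=rw_r+\beta$. Then $v(r_1)=0$ and $v(r_2)<0$. Besides,
$\mL v=f(w)(\beta/w^2-2)$, and the second factor is strictly increasing in $r$. By
\eqref{eq:green}, $\int_0^{r_1}\varphi\,(\mL v)\,r^{n-1}dr=0$. This forces
$\mL v(r_1)>0$, and hence $\mL v>0$ on $[r_1,r_2]$. So, on $[r_1,r_2]$, the left-hand
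side of \eqref{eq:green} is negative. But its right-hand side is
$-r_2^{n-1}v(r_2)\varphi_r(r_2)>0$, a contradiction.

Now let $\alpha\le1$, and suppose that $\varphi>0$ on $[0,r_0(\alpha))$. We have
$\mL w=f(w)(1/w-1)>0$ on $(0,r_0(\alpha))$. Then \eqref{eq:green} with $v=w$ gives
$\varphi\,w_r>0$ at $r_0(\alpha)$, which is impossible.
\end{proof}

Let $\mA\supseteq(0,1]$ be the set of those $\alpha>0$ for which this zero exists,
and let us denote the zero by $\rho(\alpha)$. The {\em turning level\/} is the function
\[
 Z(\alpha)=w(\rho(\alpha),\alpha)\ \text{ if }\alpha\in\mA\,,\qquad
 Z(\alpha)=0\ \text{ if }\alpha\notin\mA\,.
\]
Note that $0\le Z(\alpha)<\alpha$, and that $Z$ does not depend on $\ep$. For
$\alpha\in\mA$, we set
\begin{align*}
 I(\alpha)&=\int_0^{\rho(\alpha)}f''(w)\,\varphi^3\,r^{n-1}dr\,,\\
 J(\alpha)&=\int_0^{\rho(\alpha)}\big(f'''(w)\,\varphi^4+3f''(w)\,\varphi^2\psi\big)\,r^{n-1}dr\,.
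\end{align*}
These are the usual coefficients of a fold and of a cusp (compare \cite{Ru},
\cite{Sh}).

\begin{lemma}\label{lem:Z}
The set $\mA$ is open, and $Z$ is continuous on $(0,\infty)$ and smooth on $\mA$.
If $\alpha\in\mA$, then $Z'(\alpha)$ has the sign of $I(\alpha)$. If, in addition,
$I(\alpha)=0$, then $\psi(\rho(\alpha),\alpha)=0$ and $Z''(\alpha)$ has the sign of
$J(\alpha)$.
\end{lemma}
\begin{proof}
The Implicit Function Theorem shows that $\mA$ is open and that $\rho$ and $Z$ are
smooth on it. Suppose that $\alpha_k\in\mA$, $\alpha_k\to\alpha>0$ and
$Z(\alpha_k)\to z>0$. Then $\rho(\alpha_k)<r_0(\alpha)$ for large $k$. Any limit
point of these radii is a zero of $\varphi(\cdot,\alpha)$ at which $w=z$, and so
$\alpha\in\mA$. This proves the continuity of $Z$ outside $\mA$.

At $r=\rho(\alpha)$, the numbers $q=-r^{n-1}\varphi_r$ and $\kappa=w_r/\varphi_r$ are
positive. By \eqref{eq:variational} and \eqref{eq:green}, $q\,\psi(\rho)=-I$ and
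$q\,\chi(\rho)=-J$. Since $\rho'=-\psi(\rho)/\varphi_r(\rho)$, we obtain
\[
 Z'=w_r(\rho)\,\rho'=-\kappa\,\psi(\rho)=\kappa I/q\,.
\]
If $I(\alpha)=0$, then $\psi(\rho)=0$ and $\rho'=0$ at $\alpha$. One more
differentiation gives $Z''=-\kappa\,\chi(\rho)=\kappa J/q$ at this point.
\end{proof}

\section{Global bifurcation patterns}\label{sec:patterns}
We can now state the main result. A {\em turning point\/} is a local extremum of
$\Lambda(\cdot,\ep)$, and it is {\em nondegenerate\/} if $\Lambda_{\alpha\alpha}\ne0$
there.

\begin{theorem}\label{th:main}
Let $n\in\{1,2\}$. There exists $\ep_0\in(2/9,1/4)$, depending on $n$, such that the
bifurcation diagram of \eqref{eq:gelfand} is as follows.
\begin{enumerate}[label=\rm{(\roman*)}]
\item {\rm(S-shaped curve).} If $0<\ep<\ep_0$, the curve has exactly two turning
points. They are nondegenerate, and they occur at values
$0<\lambda_-(\ep)<\lambda_+(\ep)$. There is exactly one solution if
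$\lambda\notin[\lambda_-(\ep),\lambda_+(\ep)]$, and it is stable. There are exactly
two if $\lambda=\lambda_\pm(\ep)$, one stable and one singular. There are exactly
three, $u_1<u_2<u_3$, if $\lambda\in(\lambda_-(\ep),\lambda_+(\ep))$, with $u_1$ and
$u_3$ stable and $u_2$ unstable.
\item {\rm(Cusp).} If $\ep=\ep_0$, there is exactly one solution for each
$\lambda>0$. It is stable except for one value $\lambda_0$, at which it is singular
and $\Lambda_\alpha=\Lambda_{\alpha\alpha}=0<\Lambda_{\alpha\alpha\alpha}$.
\item {\rm(Monotone curve).} If $\ep>\ep_0$, there is exactly one solution for each
$\lambda>0$, and it is stable.
\end{enumerate}
\end{theorem}

The theorem relies on the following description of $Z$, to which
Section~\ref{sec:criteria} is devoted.

\begin{proposition}\label{prop:unimodal}
The function $Z$ has exactly one critical point $\alpha_0$ in $\mA$. It satisfies
$\alpha_0\in(1/2,2/3)$, $Z(\alpha_0)\in(2/9,1/4)$ and $Z''(\alpha_0)<0$. Moreover,
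$Z'>0$ on $(0,\alpha_0)$ and $Z'<0$ on $\mA\cap(\alpha_0,\infty)$.
\end{proposition}

\begin{proof}[Proof of Theorem~$\mathrm{\ref{th:main}}$]
We take $\ep_0=Z(\alpha_0)$. Let $0<\ep<\alpha$ and $R=R(\alpha,\ep)$. By
Lemma~\ref{lem:zeros}, $\varphi(R)$ has the sign of $\ep-Z(\alpha)$. Differentiating
$w(R,\alpha)=\ep$ gives $R_\alpha=\varphi(R)/|w_r(R)|$. Since the zero of $\varphi$
is simple, we can write
\begin{equation}\label{eq:factor}
 \Lambda_\alpha(\alpha,\ep)=C(\alpha,\ep)\,\big(\ep-Z(\alpha)\big)\,,
\end{equation}
where $C$ is positive, and smooth near the points at which $Z(\alpha)=\ep$.

The same sign decides the stability of the solution \eqref{eq:curve}. Indeed, if
$Z(\alpha)<\ep$, then $\varphi>0$ on $[0,R]$, and the principal eigenvalue of $-\mL$
on the ball of radius $R$ is positive. If $Z(\alpha)=\ep$, then $\varphi$ is a
principal eigenfunction with eigenvalue $0$. If $Z(\alpha)>\ep$, then $0$ is the
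principal eigenvalue on a smaller ball, and so the one on the ball of radius $R$ is
negative.

By Lemma~\ref{lem:Z} and Proposition~\ref{prop:unimodal}, $Z$ increases from $0$ to
$\ep_0$ on $(0,\alpha_0]$ and is nonincreasing afterwards. For any $\ep>0$,
\eqref{eq:limits} and \eqref{eq:factor} provide arbitrarily large values of $\alpha$
with $Z(\alpha)<\ep$. Hence $Z(\alpha)\to0$ as $\alpha\to\infty$.

If $\ep>\ep_0$, then $\Lambda_\alpha>0$, and (iii) follows from \eqref{eq:limits}. If
$\ep=\ep_0$, then $\Lambda_\alpha>0$ except at $\alpha_0$, where
$\Lambda_\alpha=\Lambda_{\alpha\alpha}=0$ and $\Lambda_{\alpha\alpha\alpha}=-CZ''>0$.
This proves (ii), with $\lambda_0=\Lambda(\alpha_0,\ep_0)$.

Finally, let $\ep<\ep_0$. The equation $Z(\alpha)=\ep$ has exactly two roots
$\alpha_1(\ep)<\alpha_0<\alpha_2(\ep)$. Both are simple and larger than $\ep$. By
\eqref{eq:factor}, $\Lambda(\cdot,\ep)$ increases on $(\ep,\alpha_1)$, decreases on
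$(\alpha_1,\alpha_2)$ and increases on $(\alpha_2,\infty)$, and
$\Lambda_{\alpha\alpha}=-CZ'\ne0$ at both roots. Together with \eqref{eq:limits},
this gives the multiplicity and stability assertions of (i), with
\[
 \lambda_+(\ep)=\Lambda(\alpha_1(\ep),\ep)\,,\qquad
 \lambda_-(\ep)=\Lambda(\alpha_2(\ep),\ep)\,.
\]
Since $g(\cdot,\ep)$ is positive, increasing and bounded on $[0,\infty)$, the method
of lower and upper solutions provides a minimal and a maximal solution of
\eqref{eq:gelfand}. So three solutions are necessarily ordered, and the order is
strict in $B$ by the strong maximum principle.
\end{proof}

\section{Criteria for the turning level}\label{sec:criteria}
In this section we fix $\alpha\in\mA$ and write $\ep=Z(\alpha)$ and
$\rho=\rho(\alpha)$. Subsection~\ref{subsec:weight} turns $I(\alpha)$ into an
integral of $f''$ against a monotone weight. Subsection~\ref{subsec:location} shows
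that $I(\alpha)$ can vanish only if $w$ maps $[0,\rho]$ into the interval of
d-concavity $[2/9,2/3]$. Subsection~\ref{subsec:dconcave} proves that $J(\alpha)<0$
in that case.

\subsection{A monotone weight}\label{subsec:weight}
We take the value $x=w(r)\in[\ep,\alpha)$ as the independent variable, and define
\[
 \Phi(x)=\varphi(r)\,,\qquad M(x)=r^{n-1}|w_r(r)|\,,\qquad
 m(x)=\frac{r^{n-1}}{|w_r(r)|}\,.
\]
Then $\Phi(\ep)=0$, $\Phi>0$ on $(\ep,\alpha)$, and the measure $r^{n-1}dr$ becomes
$m(x)\,dx$. Equation \eqref{eq:flux} and its analogue for $\varphi$ read
\begin{equation}\label{eq:levels}
 M(x)=\int_x^\alpha f\,m\,dy\,,\qquad M(x)\,\Phi'(x)=\int_x^\alpha f'\,\Phi\,m\,dy\,.
\end{equation}
In particular, $\Phi'>0$. Since $\mL(w-\delta)=K_\delta(w)$, identity
\eqref{eq:green} also gives
\begin{equation}\label{eq:wronskian}
 W_\delta(x):=M(x)\big((x-\delta)\Phi'(x)-\Phi(x)\big)
 =\int_x^\alpha K_\delta\,\Phi\,m\,dy
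\end{equation}
for every $\delta\in\mathbb R$.

\begin{lemma}\label{lem:weight}
The function $\Phi\,m$ is nondecreasing on $(\ep,\alpha)$.
\end{lemma}
\begin{proof}
If $n=1$, then $m=1/|w_r|$ is increasing in $x$ by \eqref{eq:flux}, and the result
is clear. Let $n=2$. Then $m=r^2/M$, $dr/dx=-r/M$ and $M'=-fm$, so that
\[
 \frac{m'}{m}=-\frac{2-fm}{M}\,.
\]
Since $f(w(r))$ decreases with $r$, \eqref{eq:flux} shows that $M(x)\ge f(x)\,r^2/2$,
and that the quotient of both sides tends to $1$ as $x\uparrow\alpha$. That is,
$fm\le2$, and $fm\to2$ as $x\uparrow\alpha$. Thus $m'\le0$. Using this fact, the
monotonicity of $\Phi$ and \eqref{eq:levels}, we obtain
\[
 2-f(x)\,m(x)=\int_x^\alpha(fm)'\,dy\le\int_x^\alpha f'm\,dy
 \le\frac{M(x)\,\Phi'(x)}{\Phi(x)}\,.
\]
Therefore $\Phi'/\Phi+m'/m\ge0$.
\end{proof}

We will use twice the following elementary fact. If $\omega$ is nondecreasing, and
$G\ge0$ to the left of an interior point $x_*$ and $G\le0$ to its right, then
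\begin{equation}\label{eq:rearrange}
 \int G\,\omega\,dx\le\omega(x_*)\int G\,dx\,.
\end{equation}

\subsection{Location of the degenerate points}\label{subsec:location}
We first bound the turning level from both sides.

\begin{lemma}\label{lem:level}
We have $Z(\alpha)<1/4$. If $\alpha\ge1/2$, then
$Z(\alpha)>\min\{2/9,\,\alpha-\alpha^2\}$.
\end{lemma}
\begin{proof}
Taking $x=\delta=\ep$ in \eqref{eq:wronskian}, we get
\begin{equation}\label{eq:balance}
 \int_\ep^\alpha K_\ep\,\Phi\,m\,dx=0\,.
\end{equation}
If $\ep\ge1/4$, then \eqref{eq:K} shows that $K_\ep<0$ except at one point at most.
This contradicts \eqref{eq:balance}, and so $\ep<1/4$.

Assume now that $\alpha\ge1/2$ and $\ep\le\alpha-\alpha^2$. We must check that
$\ep>2/9$. Let $x_*\in(\ep,1/2)$ be the smaller root of $x-x^2=\ep$. Then $K_\ep<0$
on $[\ep,x_*)$ and $K_\ep\ge0$ on $[x_*,\alpha]$. We apply \eqref{eq:rearrange} with
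$G=-K_\ep$ and $\omega=\Phi m$, and deduce from \eqref{eq:balance} that
$\int_\ep^\alpha K_\ep\,dx\le0$. An integration by parts and Lemma~\ref{lem:numbers}
now give
\[
 0\ge\int_\ep^{1/2}K_\ep\,dx=\Big(\frac12-\ep\Big)e^{-2}-2\int_\ep^{1/2}f\,dx
 >\Big(\frac29-\ep\Big)e^{-2}.
\]
Hence $\ep>2/9$.
\end{proof}

\begin{proposition}[A criterion precluding degeneracy]\label{prop:sign}
If $\alpha\le1/2$, then $I(\alpha)>0$. If $\alpha\ge2/3$, then $I(\alpha)<0$.
\end{proposition}
\begin{proof}
The first assertion holds because $f''>0$ on $(0,1/2)$. Let $\alpha\ge2/3$, and put
$\delta=\alpha-\alpha^2$, which may be negative. Then $\delta\le2/9$, and
Lemma~\ref{lem:level} gives $\delta<\ep<1/4$.

Let us check that $\Phi(x)/(x-\delta)$ is increasing on $(\ep,\alpha)$. By
\eqref{eq:K},
\[
 K_\delta(x)=(\alpha-x)(x+\alpha-1)f'(x)\,.
\]
So, by \eqref{eq:wronskian}, $W_\delta$ increases for $x<1-\alpha$ and decreases for
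$1-\alpha<x<\alpha$. Moreover, $W_\delta(\ep)=(\ep-\delta)M(\ep)\Phi'(\ep)>0$, and
$W_\delta(x)\to0$ as $x\uparrow\alpha$. Hence $W_\delta>0$ on $[\ep,\alpha)$, which
is our claim.

Together with Lemma~\ref{lem:weight}, this shows that
$\omega=(\Phi/(x-\delta))^2\,\Phi\,m$ is positive and nondecreasing on
$(\ep,\alpha)$. By \eqref{eq:rearrange} with $x_*=1/2$, and since $f''>0$ on
$(0,\ep)$,
\[
 I(\alpha)=\int_\ep^\alpha f''(x)(x-\delta)^2\,\omega(x)\,dx
 \le\omega(1/2)\int_0^\alpha f''(x)(x-\delta)^2\,dx\,.
\]
As $\alpha-\delta=\alpha^2$, two integrations by parts show that the last integral
equals
\[
 \alpha^4f'(\alpha)-2\alpha^2f(\alpha)+2F(\alpha)=2F(\alpha)-\alpha^2f(\alpha)\,.
\]
This is negative by Lemma~\ref{lem:numbers}.
\end{proof}

\subsection{The d-concave range}\label{subsec:dconcave}
The first term of $J$ is the averaged third derivative, whose sign is given by
d-concavity. The next result shows that it dominates the second one.

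\begin{proposition}[A criterion ensuring a maximum]\label{prop:cusp}
If $I(\alpha)=0$, then $J(\alpha)<0$.
\end{proposition}
\begin{proof}
Proposition~\ref{prop:sign} gives $1/2<\alpha<2/3$. Then $\alpha-\alpha^2>2/9$, and
Lemma~\ref{lem:level} gives $2/9<\ep<1/4$. Consequently, $w([0,\rho])\subset(2/9,2/3)$.

Let $\nu_1<\nu_2<\cdots$ and $\mu_1<\mu_2<\cdots$ be the radial Dirichlet eigenvalues
of $-\Delta$ and $-\mL$, respectively, on the ball of radius $\rho$. We have
$\mu_1=0$, with eigenfunction $\varphi$. Our first goal is to prove that
\begin{equation}\label{eq:gap}
 \mu_2>3b\,.
\end{equation}
The derivative of $f(x)/(x-2/9)$ has the sign of
$K_{2/9}(x)=(x-1/3)(2/3-x)f'(x)$. So the minimum of this quotient on $(2/9,2/3]$ is
attained at $x=1/3$, and it equals $9e^{-3}$. Therefore, in the ball of radius $\rho$,
\[
 -\Delta(w-\ep)=f(w)\ge9e^{-3}(w-\ep)\,.
\]
The function $w-\ep$ is positive in the ball and vanishes on its boundary. Testing
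against the first eigenfunction of $-\Delta$ gives $\nu_1\ge9e^{-3}$. The quotient
$\nu_2/\nu_1$ equals $9$ if $n=1$. If $n=2$, it equals $(j_2/j_1)^2$, where
$j_1=2.404\ldots$ and $j_2=5.520\ldots$ are the first zeros of the Bessel function of
order $0$. In both cases $\nu_2>5\nu_1$. Since $e<45/16$, we conclude that
$\nu_2>45e^{-3}>16e^{-2}=4b$. Finally, $f'\le b$ implies $\mu_2\ge\nu_2-b$, and
\eqref{eq:gap} follows.

Next we estimate the second term of $J$. Let $h=f''(w)\varphi^2$. The hypothesis
$I(\alpha)=0$ says that $h$ is orthogonal to $\varphi$ in $L^2((0,\rho),r^{n-1}dr)$.
In addition, $-\mL\psi=h$, and $\psi(\rho)=0$ by Lemma~\ref{lem:Z}. If $h_k$ are the
coefficients of $h$ in an orthonormal basis of radial eigenfunctions of $-\mL$, then
\[
 3\int_0^\rho h\,\psi\,r^{n-1}dr=3\sum_{k\ge2}\frac{h_k^2}{\mu_k}
 \le\frac1b\int_0^\rho h^2\,r^{n-1}dr\,.
\]
Hence
\begin{equation}\label{eq:Jbound}
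 J(\alpha)\le\int_\ep^\alpha H\,\Phi^4m\,dx\,,\qquad\text{where}\quad
 H=f'''+\frac{(f'')^2}{b}\,.
\end{equation}

Let us check that
\begin{equation}\label{eq:tails}
 \int_x^\alpha H\,dy<0\qquad\text{for every }x\in[\ep,\alpha)\,.
\end{equation}
For $y\in[1/2,2/3]$, \eqref{eq:derivatives} gives
\[
 H(y)=\frac{f(y)}{y^6}\left(\Big(\frac32+\frac{f'(y)}{b}\Big)(2y-1)^2-\frac12\right)
 \le\frac{f(y)}{y^6}\Big(\frac5{18}-\frac12\Big)<0\,.
\]
For $x\in[\ep,1/2)$, d-concavity ensures that $0\le f''(y)\le f''(x)$ if
$y\in[x,1/2]$. Since $f''(1/2)=0$ and $f'(1/2)=b$, it follows that
\[
 \int_x^{1/2}H\,dy\le-f''(x)+\frac{f''(x)}{b}\big(b-f'(x)\big)
 =-\frac{f'(x)f''(x)}{b}<0\,.
\]
These two estimates prove \eqref{eq:tails}.

By Lemma~\ref{lem:weight}, $\Phi^4m=\Phi^3\cdot\Phi m$ is positive and nondecreasing
on $(\ep,\alpha)$. So each nonempty set $\{\Phi^4m>t\}$ is an interval with right
endpoint $\alpha$. Fubini's Theorem, \eqref{eq:Jbound} and \eqref{eq:tails} then give
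\[
 J(\alpha)\le\int_0^\infty\Big(\int_{\{\Phi^4m>t\}}H\,dx\Big)dt<0\,.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~$\mathrm{\ref{prop:unimodal}}$]
Recall that $(0,1]\subseteq\mA$. By Lemma~\ref{lem:Z} and
Proposition~\ref{prop:sign}, $Z'>0$ on $(0,1/2]$ and $Z'<0$ on $\mA\cap[2/3,\infty)$.
Hence $Z'$ vanishes somewhere in $(1/2,2/3)$. By Lemma~\ref{lem:Z} and
Proposition~\ref{prop:cusp}, $Z''<0$ at each of these zeros, so there is only one.
The bounds for $Z(\alpha_0)$ follow from Lemma~\ref{lem:level}.
\end{proof}

\section{A second bifurcation problem}\label{sec:second}
Theorem~\ref{th:main} also determines what happens when the activation energy is the
varying parameter. Let $\lambda_G$ be the critical value of the classical Gelfand
problem, which is \eqref{eq:gelfand} with $\ep=0$. In that problem, the solution with
$\|u\|_\infty=a$ corresponds to $\lambda=2e^{-a}\operatorname{arcosh}^2(e^{a/2})$ if
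$n=1$, and to $\lambda=8(e^{-a/2}-e^{-a})$ if $n=2$ (see \cite{BE}). Each of these
functions attains its maximum $\lambda_G$ at a single point $a_G$, and $\lambda_G=2$
in the disk.

\begin{proposition}\label{prop:folds}
The maps $\lambda_-$ and $\lambda_+$ are increasing diffeomorphisms from $(0,\ep_0)$
onto $(0,\lambda_0)$ and $(\lambda_G,\lambda_0)$, respectively.
\end{proposition}
\begin{proof}
The simple roots $\alpha_1(\ep)$ and $\alpha_2(\ep)$ of $Z(\alpha)=\ep$ depend
smoothly on $\ep$. Hence so do $\lambda_\pm$ and the corresponding singular solutions
$u$. Let $\phi>0$ be the principal eigenfunction of the linearization at $u$. We
differentiate $\Delta u+\lambda_\pm g(u,\ep)=0$ with respect to $\ep$ and test against
$\phi$, obtaining
\[
 \lambda_\pm'\int_Bg(u,\ep)\,\phi\,dy
 =\lambda_\pm\int_B\frac{u^2}{(1+\ep u)^2}\,g(u,\ep)\,\phi\,dy>0\,.
\]
As $\ep\uparrow\ep_0$, both roots tend to $\alpha_0$, and so
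$\lambda_\pm(\ep)\to\lambda_0$.

It remains to find the limits as $\ep\downarrow0$. Since $\lambda_-(\ep)$ is the
minimum of $\Lambda(\cdot,\ep)$ on $[\alpha_1(\ep),\infty)$ and $\alpha_1(\ep)<1$, we
have
\[
 \lambda_-(\ep)\le\Lambda(1,\ep)\le\ep^{-2}e^{-1/\ep}\,r_0(1)^2\to0\,.
\]
On the other hand, $\Lambda(\ep+\ep^2a,\ep)$ is the square of the first zero of the
radial solution of $\Delta U+g(U,\ep)=0$ with $U(0)=a$. By continuous dependence, it
converges to the function of the classical problem, locally uniformly in $a>0$.
Therefore, for small $\ep$, it has a local maximum near $a_G$ whose value tends to
$\lambda_G$. By Theorem~\ref{th:main}(i), this value is $\lambda_+(\ep)$.
\end{proof}

Combining Theorem~\ref{th:main} with Proposition~\ref{prop:folds}, we obtain all the
bifurcation diagrams with respect to $\ep$.

\begin{corollary}\label{coro:eps}
Let $n\in\{1,2\}$, and let $\lambda>0$ be fixed. As $\ep$ varies in $(0,\infty)$,
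problem \eqref{eq:gelfand} exhibits
\begin{itemize}
\item[-] one saddle-node bifurcation if $\lambda\le\lambda_G$: there are three
solutions for $\ep<\lambda_-^{-1}(\lambda)$, two at this value, and one for larger
$\ep$;
\item[-] two saddle-node bifurcations if $\lambda_G<\lambda<\lambda_0$: there are
three solutions for $\lambda_+^{-1}(\lambda)<\ep<\lambda_-^{-1}(\lambda)$, two at the
endpoints of this interval, and one otherwise;
\item[-] exactly one solution for every $\ep$ if $\lambda\ge\lambda_0$.
\end{itemize}
\end{corollary}

\end{document}
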